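\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sp}{\mathtt{Sp}}
\newcommand{\NSp}{\mathtt{NSp}}
\newcommand{\NCW}{\mathtt{NCW}}
\newcommand{\FNCW}{\mathtt{NCW}^f}
\newcommand{\PrS}{\mathtt{Pr_{st}}}
\newcommand{\PCat}{\mathtt{PCat}}
\newcommand{\LM}{\mathtt{LM}}
\newcommand{\LMod}{\mathtt{LMod}}
\newcommand{\Funl}{\mathrm{Fun}^{\mathrm L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Quiv}{Quiv}
\DeclareMathOperator*{\colim}{colim}

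\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\begin{document}
\title{Noncommutative CW-spectra as enriched presheaves:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arone, Barnea and Schlank proved that the symmetric monoidal $\infty$-category $\NSp$ of noncommutative CW-spectra is equivalent to the $\infty$-category of spectral presheaves on the matrix algebras. We give a short proof of this theorem, and of the general statement about compactly generated stable $\infty$-categories behind it.

The proof rests on one calculation with the right adjoint of a restriction functor. It uses no weighted colimits, bar constructions or monadicity. It does not assume the universal property of enriched presheaves or the existence of Day convolution, since both follow from the same calculation.
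\end{abstract}

\tableofcontents

\section{Introduction}

Gelfand duality lets one regard a $C^*$-algebra as the algebra of functions on a noncommutative space. In this picture the matrix algebras $M_n$ are the points, and attaching cells modelled on them gives the noncommutative CW-complexes of Eilers, Loring and Pedersen \cite{ELP}. Arone, Barnea and Schlank \cite{ABS} built from these complexes a stable symmetric monoidal $\infty$-category $\NSp$, and showed that it can be recovered from the mapping spectra between matrix algebras. The purpose of this paper is to give a simpler proof of their theorem, monoidal structure included.

As in \cite{ABS}, the theorem is an instance of a general result of Schwede--Shipley type, and enriched $\infty$-categories are understood in the sense of Hinich \cite{Hin1}.

\begin{thm}[Theorems \ref{t:plain} and \ref{t:monoidal}]\label{t:general0}
Let $\cD$ be a cocomplete stable $\infty$-category, generated under colimits and desuspensions by a small set $C$ of compact objects. Let $\cC$ be the full spectral subcategory on $C$. There is a natural equivalence $P_\Sp(\cC)\simeq\cD$ of categories tensored over spectra, taking the presheaf represented by $c$ to $c$.

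If $\cD$ is closed symmetric monoidal, and $C$ contains the unit and is closed under tensor products, then $\cC$ is canonically symmetric monoidal, and the equivalence is symmetric monoidal for Day convolution.
\end{thm}

Write $\cM$ for the full spectral subcategory of $\NSp$ on the suspension spectra of the matrix algebras. The main theorem of \cite{ABS} is the following.

\begin{thm}[Theorem \ref{t:main}]\label{t:main0}
There is a natural equivalence of symmetric monoidal $\infty$-categories $P_\Sp(\cM)\simeq\NSp$.
\end{thm}

Here is the idea. Call a spectral functor $f\colon\cA\to\cD$ a \emph{presentation} if it is fully faithful and its image is a set of compact generators. Both $\cC\to\cD$ and the Yoneda embedding $\cC\to P_\Sp(\cC)$ are presentations. It therefore suffices to show that a presentation is determined by its source. We show that restriction along $f$,
\[
G\colon\Funl(\cD,\cB)\to\Fun_\Sp(\cA,\cB),
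\]
is an equivalence for every presentable stable $\cB$. The customary candidate for an inverse is the left adjoint, given by weighted colimits. We use the \emph{right} adjoint $H$. It exists for formal reasons, and we can compute it on the generators without constructing it. Indeed, for $h=\Hom(fx,-)\otimes b$ we have
\[
\Map(b,(GHm)(x))\simeq\Map(h,Hm)\simeq\Map(Gh,m)\simeq\Map(b,m(x)).
\]
So $GH\simeq\id$, and since $G$ is conservative it is an equivalence. The monoidal statement follows because a tensor product of presentations is a presentation.

\subsubsection*{Comparison with previous work}

The first half of Theorem \ref{t:general0} goes back to Keller \cite{Kel} for differential graded categories, and to Schwede and Shipley \cite{ScSh} for model categories. Lurie \cite[Theorem 7.1.2.1]{Lur2} treats $\infty$-categories with one generator. We know of two routes to the full statement.

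The route of \cite{ABS} starts from the universal property of enriched presheaves. This is the main theorem of \cite{Hin2}, where it is proved using a comparison with Lurie's enriched categories, bar resolutions and operadic Kan extensions; see also \cite{Hei1,Ber}. It gives a functor $P_\Sp(\cC)\to\cD$, which is checked to be an equivalence on generators and then on their colimits. The monoidal statement is referred to a further theorem of \cite{Hin2}, the universal property of Day convolution.

The second route is monadicity. Reutter and Zetto \cite{RZ} use it to identify enriched categories, over any presentable base, with module categories marked by generators. They then prove that this identification is functorial and agrees with the existing tensor product of enriched categories. That the presheaf functor is monoidal is also a theorem of Heine \cite{Hei2}. This is the closest earlier work: Proposition \ref{p:triples} below is essentially the spectral case of the result of \cite{RZ}, and we borrow their point of view.

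Our statements are thus known, and the contribution is the proof. One calculation, Proposition \ref{p:key}, replaces both the proof of the universal property and the recognition argument which follows it. Since we work with Hinich's definitions throughout, no comparison of models or of tensor products is needed. Beyond those definitions we quote only the enriched Yoneda lemma, which \cite{ABS} also uses, and general facts about presentable categories and modules.

Some ingredients of the calculation are familiar. Hinich \cite[Section 3.3]{Hin2} and Berman \cite{Ber} compare functor categories through their free objects, and conclude with the Barr--Beck--Lurie theorem. Our passage to the right adjoint is a form of the classical observation that the two outer functors of an adjoint triple are simultaneously fully faithful \cite[Section VII.4]{MM}. Treating a compact object as an adjunction of colimit-preserving functors is also standard; see \cite{BMS,RZ}. The strict model of \cite[Theorem 1.3]{ABS} is a separate result, which we neither use nor reprove.

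\subsubsection*{Section by section outline of the paper}

Sections \ref{s:complexes} and \ref{s:enriched} recall the definitions and list the facts that we quote. Section \ref{s:stable} proves Theorem \ref{t:general0}. Section \ref{s:spectra} checks its hypotheses for $\NSp$.

\section{Noncommutative CW-complexes and their stabilization}\label{s:complexes}

In this section we recall the objects in Theorem \ref{t:main0}, as defined in \cite[Sections 2 and 6]{ABS}.

Separable $C^*$-algebras and $*$-homomorphisms, with the topology of pointwise norm convergence, form a topological category and hence an $\infty$-category. Take the closure of the matrix algebras $M_n$, $n\geq1$, under finite homotopy limits, and let $\FNCW$ be its opposite. This is an essentially small pointed $\infty$-category, generated under finite colimits by the $M_n$. Put
\[
\NCW=\Ind(\FNCW),\qquad \NSp=\Sp(\NCW).
\]
Here $\Sp(\NCW)$ consists of the reduced excisive functors from finite pointed spaces to $\NCW$. It is stable and presentable \cite[Sections 1.4.2 and 1.4.4]{Lur2}. Evaluation at $S^0$ is denoted $\Omega^\infty$, and its left adjoint is $\Sigma^\infty\colon\NCW\to\NSp$.

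The monoidal structure on $\FNCW$ is the maximal tensor product of $C^*$-algebras. It extends to closed symmetric monoidal structures on $\NCW$ and $\NSp$, for which the functors $\FNCW\to\NCW\to\NSp$ are symmetric monoidal. The unit is $M_1$, and $M_k\otimes M_l\cong M_{kl}$.

\section{Enriched infinity categories}\label{s:enriched}

In this section we fix notation and state what we use from the literature.

Let $\PrS$ be the $\infty$-category of presentable stable $\infty$-categories and colimit-preserving functors. The category $\Funl(\cD,\cB)$ of such functors is presentable, with objectwise colimits, and each of them has a right adjoint \cite[5.5.3.8 and 5.5.2.9]{Lur1}. The category $\PrS$ is symmetric monoidal with unit $\Sp$. The universal functor $\cB\times\cB'\to\cB\otimes\cB'$ preserving colimits in each variable is written $(b,b')\mapsto b\boxtimes b'$. Moreover, $\PrS$ is equivalent to the category of presentable $\infty$-categories tensored over $\Sp$ \cite[Sections 4.8.1 and 4.8.2]{Lur2}. In particular its morphisms, and natural transformations between them, are automatically $\Sp$-linear.

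An object $c$ of $\cD\in\PrS$ gives an adjunction
\[
L_c=(-)\otimes c\colon\Sp\rightleftarrows\cD:\Hom(c,-)=R_c.
\]
As $R_c$ is exact, $c$ is compact if and only if $R_c$ preserves all colimits.

Let $X$ be a small space and let $\cB\in\PrS$. Hinich's monoidal category $\Quiv_X=\Fun(X^\op\times X,\Sp)$ acts on $\Fun(X,\cB)$ by
\begin{equation}\label{e:action}
(Q\otimes\varphi)(y)=\colim_{x\in X}Q(x,y)\otimes\varphi(x).
\end{equation}
A \emph{spectral category} with space of objects $X$ is an algebra $\cA$ in $\Quiv_X$. As in \cite{ABS}, no completeness condition is imposed. Spectral categories form an $\infty$-category $\PCat$, in which a morphism $\cA\to\cA'$ is a map $u\colon X\to X'$ together with a map of algebras $\cA\to u^*\cA'$. The category of \emph{spectral functors} from $\cA$ to $\cB$ is
\[
\Fun_\Sp(\cA,\cB)=\LMod_\cA(\Fun(X,\cB)).
\]
A spectral functor $f$ can be precomposed with a morphism of $\PCat$. It can also be postcomposed with a morphism $g$ of $\PrS$, functorially in natural transformations of $g$. See \cite[Sections 3, 4 and 6.1]{Hin1}, or the digest in \cite[Sections 2 and 3.2]{Hin2}. We call $f$ \emph{fully faithful} if the adjoints
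\[
f_{x,y}\colon\cA(x,y)\to\Hom(fx,fy)
\]
of the action maps $\cA(x,y)\otimes fx\to fy$ are equivalences.

We use the following three facts. The first two hold for modules in general.

\begin{enumerate}
\item[(A)] \emph{Modules.} The category $\Fun_\Sp(\cA,\cB)$ is presentable, and its colimits and equivalences are objectwise \cite[Section 4.2.3]{Lur2}. Let $n$ be a module and $\eta\colon b\to n(x)$ a map in $\cB$. Suppose that
\[
\cA(x,y)\otimes b\xrightarrow{\;1\otimes\eta\;}\cA(x,y)\otimes n(x)\longrightarrow n(y)
\]
is an equivalence for all $y$. Then $\eta$ induces an equivalence $\Map(n,m)\simeq\Map(b,m(x))$ for every module $m$. Indeed, by \eqref{e:action} the hypothesis says that $n$ is the free module \cite[Section 4.2.4]{Lur2} on the left Kan extension of $b$ along $\{x\}\to X$.

\item[(B)] \emph{Endomorphism algebras.} Let $\varphi\colon X\to\cB$ be a functor. By \eqref{e:action}, the quiver $E_\varphi(x,y)=\Hom(\varphi x,\varphi y)$ represents $Q\mapsto\Map(Q\otimes\varphi,\varphi)$. So it is an algebra acting on $\varphi$, and $\Map_{\Alg(\Quiv_X)}(\cA,E_\varphi)$ is the space of $\cA$-module structures on $\varphi$; see \cite[Section 4.7.1]{Lur2} and \cite[Section 6.3]{Hin1}. A module structure is fully faithful exactly when the corresponding map $\cA\to E_\varphi$ is an equivalence.

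\item[(C)] \emph{The Yoneda lemma} \cite[Section 6.2]{Hin1}. The category of presheaves $P_\Sp(\cA)=\Fun_\Sp(\cA^\op,\Sp)$ is tensored over $\Sp$, and so lies in $\PrS$. There is a fully faithful spectral functor $Y\colon\cA\to P_\Sp(\cA)$, and $\Hom(Yx,-)$ is equivalent to evaluation at $x$.
\end{enumerate}

If $C$ is a small set of objects of $\cD$ and $\varphi\colon X\to\cD$ is the inclusion of the subspace of $\cD^\simeq$ spanned by $C$, then $E_\varphi$ is by definition the \emph{full spectral subcategory} on $C$.

\subsubsection*{Tensor products}

The following definitions, from \cite{Hin1,Hin2}, are needed to state the monoidal theorem. Let $\cT$ be the $\infty$-category of triples $t=(\cA,\cB,f)$, with $f\colon\cA\to\cB$ a spectral functor. Its morphisms are commutative squares:
\begin{equation}\label{e:maps}
\Map_\cT(t,t')=\Map_\PCat(\cA,\cA')\times_{\Fun_\Sp(\cA,\cB')^\simeq}\Map_\PrS(\cB,\cB').
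\end{equation}
Similarly, let $\cU$ be the $\infty$-category of functors $\varphi\colon X\to\cB$ from a small space to an object of $\PrS$. There are forgetful functors
\[
\PCat\xleftarrow{\;q\;}\cT\xrightarrow{\;p\;}\cU\longrightarrow\PrS.
\]
All these categories and functors are symmetric monoidal, by the following construction. A triple is a map of $\LM$-operads $\LM_X\to(\Sp,\cB)$, and $X\mapsto\LM_X$ preserves products. One multiplies two such maps and composes with $(\Sp\times\Sp,\cB\times\cB')\to(\Sp,\cB\otimes\cB')$. Thus $t\otimes t'$ has space of objects $X\times X'$ and target $\cB\otimes\cB'$, and
\[
(\cA\otimes\cA')((x,x'),(y,y'))=\cA(x,y)\otimes\cA'(x',y'),\qquad
(f\otimes f')(x,x')=fx\boxtimes f'x'.
\]
Its action maps are the $\boxtimes$-products of those of $f$ and $f'$. The unit triple has one object, with endomorphisms the sphere spectrum $\mathbb S$, and sends it to $\mathbb S\in\Sp$.

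Symmetric monoidal spectral categories and symmetric monoidal spectral functors are the commutative algebras in $\PCat$ and in $\cT$, respectively. A commutative algebra in $\cU$ is a symmetric monoidal functor from a symmetric monoidal space to a closed symmetric monoidal $\cB$.

\begin{define}\label{d:day}
Let $\cA$ be a symmetric monoidal spectral category. A \emph{Day convolution} for $\cA$ is a commutative algebra structure on $(\cA,P_\Sp(\cA),Y)\in\cT$ lifting the given one on $\cA$.
\end{define}

In other words, it is a closed symmetric monoidal structure on $P_\Sp(\cA)$ together with a symmetric monoidal structure on $Y$. The structure used in \cite{ABS} is of this kind \cite[Section 1.3]{Hin2}. We will prove that Day convolution exists and is unique, so we do not need to know how that one is constructed.

\section{Compact generators and spectral presheaves}\label{s:stable}

In this section we prove Theorem \ref{t:general0}.

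\begin{define}
A set $C$ of objects of $\cD\in\PrS$ \emph{generates} $\cD$ if every morphism $\cD\to\cB$ in $\PrS$ that vanishes on $C$ is zero. A spectral functor $f\colon\cA\to\cD$ is a \emph{presentation} if it is fully faithful and the objects $fx$ are compact and generate $\cD$.
\end{define}

The category $\cD$ of Theorem \ref{t:general0}, locally small by the usual convention, is presentable \cite[Corollary 1.4.4.2]{Lur2}. The set $C$ generates it in the present sense, because the kernel of a morphism in $\PrS$ is closed under colimits and desuspensions. So $\cC\to\cD$ is a presentation. Here is the other example.

\begin{lem}\label{l:yoneda}
The Yoneda embedding $Y\colon\cA\to P_\Sp(\cA)$ is a presentation.
\end{lem}

\begin{proof}
By (C) it is fully faithful. Each $Yx$ is compact, since evaluation preserves colimits. If $g\colon P_\Sp(\cA)\to\cB$ vanishes on all $Yx$, then its right adjoint $r$ satisfies $(rb)(x)\simeq\Hom(gYx,b)\simeq0$. Hence $r$ is zero, and so is $g$.
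\end{proof}

\begin{prop}\label{p:key}
Let $f\colon\cA\to\cD$ be a presentation. For every $\cB\in\PrS$, the functor
\[
G\colon\Funl(\cD,\cB)\to\Fun_\Sp(\cA,\cB),\qquad g\mapsto gf,
\]
is an equivalence.
\end{prop}

\begin{proof}
Colimits are objectwise on both sides, so $G$ preserves them and has a right adjoint $H$. Also, $G$ is conservative: if $G\theta$ is an equivalence, then the cofiber of $\theta$ vanishes on the generators $fx$, and is therefore zero. It is now enough to show that the counit $\varepsilon\colon GH\to\id$ is an equivalence. For then a triangle identity shows that $G$ inverts the unit, so the unit is an equivalence too.

Fix an object $x$ of $\cA$ and an object $b$ of $\cB$. Put $c=fx$ and
\[
h=\Hom(c,-)\otimes b\colon\cD\to\cB.
\]
This functor preserves colimits because $c$ is compact. The identity of $c$ gives a map $\eta\colon b\to h(c)=(Gh)(x)$. We claim that evaluating and then restricting along $\eta$ gives equivalences
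\begin{align}
\Map(h,g)&\xrightarrow{\;\sim\;}\Map(b,g(c)), && g\in\Funl(\cD,\cB),\label{e:one}\\
\Map(Gh,m)&\xrightarrow{\;\sim\;}\Map(b,m(x)), && m\in\Fun_\Sp(\cA,\cB).\label{e:two}
\end{align}
Both functors in $L_c\dashv R_c$ preserve colimits. Precomposition with them is therefore an adjunction between $\cB\simeq\Funl(\Sp,\cB)$ and $\Funl(\cD,\cB)$. Its left adjoint is $b\mapsto h$, its right adjoint is $g\mapsto g(c)$, and its unit is $\eta$. This proves \eqref{e:one}.

For \eqref{e:two} we apply (A) to $n=Gh$. Put $K=\cA(x,y)$, and let $a\colon L_cK\to fy$ be the action map of $f$. The map to be tested is
\[
K\otimes b\xrightarrow{\;1\otimes\eta\;}K\otimes h(c)\simeq(R_cL_cK)\otimes b\xrightarrow{\;R_c(a)\otimes b\;}R_c(fy)\otimes b.
\]
The unit of $L_c\dashv R_c$ is $\Sp$-linear, so the first arrow is its component at $K$, tensored with $b$. The composite is thus $f_{x,y}\otimes b$. This is an equivalence since $f$ is fully faithful, and the claim is proved.

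Now let $m\in\Fun_\Sp(\cA,\cB)$. The adjunction equivalence $\theta\mapsto\varepsilon\circ G\theta$ fits into a commutative square
\[
\xymatrix@C=4em{
\Map(h,Hm)\ar[r]^{\sim}\ar[d]_{\eqref{e:one}} & \Map(Gh,m)\ar[d]^{\eqref{e:two}}\\
\Map(b,(GHm)(x))\ar[r]^-{\varepsilon_x} & \Map(b,m(x)).
}
\]
Three of the arrows are equivalences, hence so is the fourth. Since $b$ and $x$ were arbitrary, $\varepsilon\colon GHm\to m$ is an equivalence.
\end{proof}

\begin{thm}\label{t:plain}
Let $C$ be a small set of compact generators of $\cD\in\PrS$, and let $i\colon\cC\to\cD$ be the full spectral subcategory on $C$. There is an essentially unique pair consisting of a morphism $I\colon P_\Sp(\cC)\to\cD$ in $\PrS$ and an equivalence $IY\simeq i$. The functor $I$ is an equivalence.
\end{thm}

\begin{proof}
Both $Y$ and $i$ are presentations. By Proposition \ref{p:key}, both corepresent the functor $\cB\mapsto\Fun_\Sp(\cC,\cB)^\simeq$ on $\PrS$.
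\end{proof}

\subsubsection*{The monoidal structure}

Let $\cT_0\subset\cT$ be the full subcategory of presentations.

\begin{lem}\label{l:tensor}
The subcategory $\cT_0$ contains the unit and is closed under tensor products.
\end{lem}

\begin{proof}
The unit is a presentation because $\Funl(\Sp,\cB)\simeq\cB$. Let $f\colon\cA\to\cD$ and $f'\colon\cA'\to\cD'$ be presentations, and put $c=fx$ and $c'=f'x'$. The adjunctions $L_c\dashv R_c$ and $L_{c'}\dashv R_{c'}$ consist of colimit-preserving functors. We may therefore tensor them, with their units and counits, to get an adjunction
\[
L_{c\boxtimes c'}\simeq L_c\otimes L_{c'}\colon\Sp\simeq\Sp\otimes\Sp\rightleftarrows\cD\otimes\cD':R_c\otimes R_{c'}.
\]
The right adjoint preserves colimits, so $c\boxtimes c'$ is compact. In this adjunction, the adjoint of a $\boxtimes$-product of maps is the tensor product of their adjoints. Applied to the action maps, this identifies $(f\otimes f')_{(x,x'),(y,y')}$ with $f_{x,y}\otimes f'_{x',y'}$. So $f\otimes f'$ is fully faithful.

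Finally, suppose that $g\colon\cD\otimes\cD'\to\cB$ vanishes on all $fx\boxtimes f'x'$. Then $g(fx\boxtimes-)$ is zero for every $x$, and hence $g(-\boxtimes d')$ is zero for every $d'\in\cD'$. By the universal property of $\cD\otimes\cD'$, the functor $g$ is zero.
\end{proof}

\begin{prop}\label{p:triples}
The symmetric monoidal functor $q\colon\cT_0\to\PCat$ is an equivalence. The symmetric monoidal functor $p\colon\cT_0\to\cU$ is fully faithful, and its essential image consists of those $\varphi\colon X\to\cD$ whose values are compact and generate $\cD$.
\end{prop}

\begin{proof}
Let $t=(\cA,\cD,f)$ and $t'=(\cA',\cD',f')$ be presentations. By \eqref{e:maps}, the map $\Map(t,t')\to\Map(qt,qt')$ is a base change of
\[
\Map_\PrS(\cD,\cD')\to\Fun_\Sp(\cA,\cD')^\simeq.
\]
This is an equivalence by Proposition \ref{p:key}. So $q$ is fully faithful, and it is essentially surjective by Lemma \ref{l:yoneda}.

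Likewise, $\Map(t,t')\to\Map(pt,pt')$ is a base change of
\[
\Map_\PCat(\cA,\cA')\to\Map(X,X')\times_{\Map(X,\cD')}\Fun_\Sp(\cA,\cD')^\simeq.
\]
Write $\varphi'\colon X'\to\cD'$ for the functor underlying $f'$. On the fibers over $u\colon X\to X'$, the displayed map goes from $\Map_{\Alg(\Quiv_X)}(\cA,u^*\cA')$ to the space of $\cA$-module structures on $\varphi'u$. Since $f'$ is fully faithful we have $u^*\cA'\simeq E_{\varphi'u}$, so this map is an equivalence by (B). Hence $p$ is fully faithful. If the values of $\varphi$ are compact generators, then $E_\varphi\to\cD$ is a presentation lying over $\varphi$. This identifies the image.
\end{proof}

\begin{thm}\label{t:monoidal}
Every symmetric monoidal spectral category has a Day convolution, unique up to a contractible space of choices.

In Theorem \ref{t:plain}, suppose that $\cD$ is closed symmetric monoidal and that $C$, up to equivalence, contains the unit and is closed under tensor products. Then $\cC$ and $i$ are canonically symmetric monoidal, and $I\colon P_\Sp(\cC)\to\cD$ is canonically a symmetric monoidal equivalence for Day convolution.
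\end{thm}

\begin{proof}
By Lemmas \ref{l:yoneda} and \ref{l:tensor}, a Day convolution for $\cA$ is a commutative algebra structure on an object of $\cT_0$, lifting a given one along $q$. Since $q$ is a symmetric monoidal equivalence, the space of such lifts is contractible.

The subspace $X\subset\cD^\simeq$ spanned by $C$ is a symmetric monoidal subspace. Its inclusion into $\cD$ is therefore a commutative algebra in $\cU$. By Proposition \ref{p:triples}, this lifts uniquely along $p$ to a commutative algebra $(\cC,\cD,i)$ in $\cT_0$. This gives the symmetric monoidal structures on $\cC$ and $i$, and the structure on $\cD$ is the given one.

Now $(\cC,P_\Sp(\cC),Y)$, with Day convolution, and $(\cC,\cD,i)$ are commutative algebras in $\cT_0$ with the same image under $q$. So there is an essentially unique equivalence of commutative algebras between them over the identity of $\cC$. Its image in $\PrS$ is a symmetric monoidal equivalence $P_\Sp(\cC)\to\cD$ carrying $Y$ to $i$. The underlying functor is $I$, by the uniqueness in Theorem \ref{t:plain}.
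\end{proof}

Both equivalences are natural for colimit-preserving functors that carry generators to generators, symmetric monoidal ones in the second case. Indeed, $(\cC,\cD,i)$ depends functorially on $X\to\cD$ through the inverse of $p$. The functor $\cA\mapsto(\cA,P_\Sp(\cA),Y)$ is the inverse of $q$, and $I$ is a component of the natural equivalence $q^{-1}q\simeq\id$. This completes the proof of Theorem \ref{t:general0}.

\section{Noncommutative CW-spectra as presheaves}\label{s:spectra}

In this section we apply Theorem \ref{t:monoidal} to $\NSp$.

\begin{define}
Let $\cM$ be the full spectral subcategory of $\NSp$ on the objects $\Sigma^\infty M_n$, $n\geq1$.
\end{define}

\begin{thm}\label{t:main}
The spectral category $\cM$ is canonically symmetric monoidal. With Day convolution on $P_\Sp(\cM)$, there is a natural equivalence
\[
P_\Sp(\cM)\xrightarrow{\;\sim\;}\NSp
\]
of symmetric monoidal $\infty$-categories tensored over $\Sp$. It takes $Y(\Sigma^\infty M_n)$ to $\Sigma^\infty M_n$.
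\end{thm}

\begin{proof}
Filtered colimits commute with finite limits in $\NCW=\Ind(\FNCW)$. So filtered colimits of reduced excisive functors are computed objectwise, and $\Omega^\infty$ preserves them. Its left adjoint therefore preserves compact objects, and each $\Sigma^\infty M_n$ is compact.

Suppose that a morphism $g\colon\NSp\to\cB$ in $\PrS$ vanishes on all $\Sigma^\infty M_n$. The restriction of $g\Sigma^\infty$ to $\FNCW$ preserves finite colimits and vanishes on the matrix algebras, so it is zero. By the universal properties of $\Ind$ and of stabilization (\cite[5.3.5.10]{Lur1} and \cite[1.4.4.5]{Lur2}), $g$ is zero. Thus the $\Sigma^\infty M_n$ generate $\NSp$.

Finally, $\Sigma^\infty M_1$ is the unit and $\Sigma^\infty M_k\otimes\Sigma^\infty M_l\simeq\Sigma^\infty M_{kl}$. Theorem \ref{t:monoidal} now applies.
\end{proof}

\end{document}
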